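\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathbf X}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Doubly nonlinear equation with $p(x)$-homogeneous operators: a short proof of existence, uniqueness and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arora, Giacomoni and Warnault on existence, uniqueness, comparison and continuity in time for the problem
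\begin{equation*}
\left\{
\begin{alignedat}{2}
\frac{q}{2q-1}\partial_t(v^{2q-1})-\nabla\cdot a(x,\nabla v)&=f(x,v)+h(t,x)v^{q-1}&&\quad\mbox{in }(0,T)\times\Omega;\\
v&>0&&\quad\mbox{in }(0,T)\times\Omega;\\
v&=0&&\quad\mbox{on }(0,T)\times\partial\Omega;\\
v(0,\cdot)&=v_0&&\quad\mbox{in }\Omega.
\end{alignedat}
\right.
\end{equation*}
As in D\'iaz's work on the $p$-Laplacian, $v^q$ is constructed as the $L^2$ gradient flow of a convex energy. The main point is that its positivity follows from a single comparison of energies. Elliptic regularity, the strong maximum principle, the Hopf lemma and boundary barriers are then unnecessary, and so are several hypotheses of the original theorem.

\medskip
\noindent\textbf{Key words:} Doubly nonlinear equation, variable exponent, hidden convexity, gradient flow, positivity, stabilization.
\end{abstract}

\section{Introduction and main results}

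Diffusion operators with variable exponent describe media whose response changes from point to point, such as electrorheological fluids (see \cite{DHHR}). The equation considered here is a variable exponent version, with sources, of the polytropic filtration equation
\begin{equation}\label{basic}
\partial_t\rho-\nabla\cdot\big(|\nabla\rho^m|^{p-2}\nabla\rho^m\big)=0,
\end{equation}
the basic example of a Doubly Nonlinear Equation (D.N.E.). Solutions of \eqref{basic} may have compact support when $m(p-1)>1$ and may vanish in finite time when $m(p-1)<1$ (see \cite{Wu}). In both regimes, positivity is therefore a property that has to be proved.

Positive solutions in the presence of subhomogeneous sources were studied by D\'iaz \cite{Diaz} for the $p$-Laplacian. Arora, Giacomoni and Warnault treated the $p(x)$-Laplacian in \cite{AGW0} and general $p(x)$-homogeneous operators in \cite{AGW}. They discretize in time and keep the discrete solutions between two barriers comparable to the distance to the boundary. Barriers or the Hopf lemma also appear in the later extensions to fractional operators \cite{GGM} and to mixed local and nonlocal operators \cite{GHB}.

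We return to the problem of \cite{AGW}:
\begin{equation}\label{Main}
\left\{
\begin{alignedat}{2}
\frac{q}{2q-1}\partial_t(v^{2q-1})-\nabla\cdot a(x,\nabla v)&=f(x,v)+h(t,x)v^{q-1}&&\quad\mbox{in }Q_T;\\
v&>0&&\quad\mbox{in }Q_T;\\
v&=0&&\quad\mbox{on }(0,T)\times\partial\Omega;\\
v(0,\cdot)&=v_0&&\quad\mbox{in }\Omega.
\end{alignedat}
\right.\tag{DNE}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $Q_T\eqdef(0,T)\times\Omega$, $p\in C^1(\overline\Omega)$, and throughout
$$1<q<p_-\eqdef\min_{\overline\Omega}p.$$
The operator is $a(x,\xi)=\frac1{p(x)}\nabla_\xi A(x,\xi)$, where $A:\Omega\times\R^N\to[0,\infty)$ is continuous and differentiable in $\xi$. The standing hypotheses are the following.
\begin{itemize}
\item[$(A_0)$] $A(x,t\xi)=t^{p(x)}A(x,\xi)$ for $t\geq0$.
\item[$(A_1)$] The field $a$ is continuous, is of class $C^1$ for $\xi\neq0$, and $a(x,0)=0$. For some $\gamma,\Gamma>0$ and all $x\in\Omega$, $\xi\neq0$, $\eta\in\R^N$,
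$$\sum_{i,j}\frac{\partial a_j}{\partial\xi_i}(x,\xi)\eta_i\eta_j\geq\gamma|\xi|^{p(x)-2}|\eta|^2,\qquad\sum_{i,j}\Big|\frac{\partial a_j}{\partial\xi_i}(x,\xi)\Big|\leq\Gamma|\xi|^{p(x)-2}.$$
\item[$(f_0)$] $f\in C(\overline\Omega\times[0,\infty))$, $f(x,0)=0$, and $f>0$ on $\Omega\times(0,\infty)$.
\item[$(f_1)$] The quotient $f(x,s)/s^{q-1}$ is nonincreasing in $s>0$ for each $x\in\Omega$.
\end{itemize}
Write $\W\eqdef W^{1,p(x)}_0(\Omega)$ and $\delta(x)\eqdef\dist(x,\partial\Omega)$. The notion of solution is that of \cite[Definition 1.1]{AGW}.

\begin{define}\label{defw}
A function $v\in L^\infty(0,T;\W)\cap L^\infty(Q_T)$ is a weak solution of \eqref{Main} if $v>0$ a.e.\ in $Q_T$, $\partial_t(v^q)\in L^2(Q_T)$, $v(0,\cdot)=v_0$, and
\begin{equation}\label{weak}
\int_0^t\!\!\int_\Omega\big(v^{q-1}\partial_t(v^q)\phi+a(x,\nabla v)\cdot\nabla\phi\big)\,dxds=\int_0^t\!\!\int_\Omega\big(hv^{q-1}+f(x,v)\big)\phi\,dxds
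\end{equation}
for all $t\in(0,T]$ and $\phi\in L^2(Q_T)\cap L^1(0,T;\W)$.
\end{define}

\begin{remark}
For such a function, $v^q\in H^1(0,T;L^2(\Omega))\subset C([0,T];L^2(\Omega))$, which defines $v(t)$ for every $t$. The chain rule gives $v^{q-1}\partial_t(v^q)=\frac q{2q-1}\partial_t(v^{2q-1})$, so that \eqref{Main} and problem {\rm(E)} of \cite{AGW} coincide in this class.
\end{remark}

\noindent The main result is the following.

\begin{thm}\label{main}
Assume $(A_0)$, $(A_1)$, $(f_0)$, $(f_1)$. Let $T>0$, and let $h\in L^\infty(Q_T)$ and $v_0\in\W\cap L^\infty(\Omega)$ be nonnegative. Then \eqref{Main} has exactly one weak solution $v$. Moreover:
\begin{itemize}
\item[(i)] if $w$ is the weak solution with data $\tilde h$ and $w_0$, then for all $t\in[0,T]$
\begin{equation}\label{contr}
\|(v^q(t)-w^q(t))^+\|_{L^2}\leq\|(v_0^q-w_0^q)^+\|_{L^2}+\int_0^t\|(h(s)-\tilde h(s))^+\|_{L^2}\,ds;
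\end{equation}
\item[(ii)] $v\in C([0,T];\W)$.
\end{itemize}
\end{thm}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{AGW}, where the same conclusions are obtained under five further hypotheses: a bound $(A_2)$ on $\nabla_xa$, an integrability condition $(f_2)$ near $\partial\Omega$, a lower bound $h(t,x)\geq\underline h(x)$ with $0\leq\underline h\not\equiv0$, the condition $\delta/c\leq v_0\leq c\delta$, and, for (ii), a Morawetz-type inequality $(A_3)$. The proof in \cite{AGW} also gives $\delta/C\leq v\leq C\delta$. That estimate is not part of the theorem, and we neither use nor reprove it.
\end{remark}

\noindent Uniqueness and (i) are special cases of the next statement, which contains \cite[Theorem 1.2]{AGW}.

\begin{thm}\label{uniqueness}
Any two weak solutions $v,w$ with potentials $h,\tilde h\in L^2(Q_T)$, of arbitrary sign, satisfy \eqref{contr}. They also satisfy \eqref{contr} with the three positive parts removed.
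\end{thm}

\noindent The same tools give the stabilization result \cite[Theorem 1.3]{AGW}, in which $\|h(t)-h_\infty\|_{L^2}=O(t^{-1-\eta})$ is assumed for some $\eta>0$.

\begin{thm}\label{stab}
Let $A$, $f$, $v_0$ be as in Theorem \ref{main}. Let $0\leq h\in L^\infty((0,\infty)\times\Omega)$ and $h_\infty\in L^\infty(\Omega)$ satisfy $\int_0^\infty\|h(t)-h_\infty\|_{L^2}\,dt<\infty$. Then $v^q(t)\to v_\infty^q$ in $L^r(\Omega)$ as $t\to\infty$ for every $r\in[1,\infty)$, where $v_\infty$ is the unique positive bounded stationary solution with potential $h_\infty$.
\end{thm}

\noindent We use one abstract result, the classical existence theorem for convex gradient flows \cite[Th\'eor\`eme 3.6 and Lemme 3.3]{Brezis}. To keep the whole argument in view, its proof is included in Appendix \ref{apA}. Recall that $g\in\partial\Phi(u)$ means that $\Phi(u)<\infty$ and $\Phi(z)\geq\Phi(u)+(g,z-u)$ for all $z$.

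\begin{thm}[Brezis]\label{flow}
Let $H$ be a real Hilbert space and let $\Phi:H\to(-\infty,\infty]$ be convex, lower semicontinuous and bounded below. Let $\Phi(u_0)<\infty$ and $h\in L^2(0,T;H)$. Then there is $u\in H^1(0,T;H)$ such that $u(0)=u_0$,
\begin{equation}\label{incl}
h(t)-u'(t)\in\partial\Phi(u(t))\quad\mbox{for a.e. }t\in(0,T),
\end{equation}
and $t\mapsto\Phi(u(t))$ is finite and continuous on $[0,T]$.
\end{thm}

The closest earlier work in method is \cite{Diaz}. We take three ideas from it: treating $v^q$ as a gradient flow in $L^2(\Omega)$; deriving the Euler--Lagrange equation by dropping the sign constraint, which goes back to \cite{BBL}; and deducing comparison from a $\min$/$\max$ identity, which D\'iaz develops from a suggestion of Brezis. The main theorem of \cite{Diaz} does not give Theorem \ref{main}, even for constant $p$. It concerns a selected mild solution, and it requires $\lim_{s\to0}f(x,s)/s^{q-1}\in L^2(\Omega)$, which excludes $f=s^\beta$ with $0<\beta<q-1$.

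The convexity of the energy as a function of $v^q$ originates in \cite{BBL,DS} and was extended to variable exponents in \cite{TG}. Its equivalence with Picone's inequality is explained in \cite{BF}, and Picone's inequality for variable exponents is in \cite{AGW0}. Adding $\eps$ to the denominator of a Picone test function is a standard device, used in \cite{Lind,AH} and also in \cite{AGW}. We prove what we need of these facts.

What we add is a direct proof that the gradient flow is positive, and hence that it is exactly the weak solution of Definition \ref{defw}. Replacing $v$ by $\max\{v,\eps\delta\}$ raises the diffusion energy by $O(\eps^{p_-})$ at most. If $\{v=0\}$ has positive measure, it lowers the source energy by at least a multiple of $\eps^q$. The time derivative cannot make up the difference, because it vanishes almost everywhere on $\{v=0\}$. This is the familiar scaling argument which shows that a sublinear energy has a nonzero minimizer (see \cite{BO} or \cite[Theorem 2.1]{AGW}), applied on the zero set. It takes the place of the $C^{1,\alpha}$ regularity theory, the strong maximum principle, the Hopf lemma and the two families of barriers used in \cite{AGW}. In addition, the differential equation is derived only once the flow has been constructed, so we never have to pass to the limit in $a(x,\nabla v)$.

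Section \ref{sec2} relates the subgradients of the energy to an elliptic problem. Section \ref{sec3} deduces Theorems \ref{main} and \ref{uniqueness}. Section \ref{sec4}, which is not needed for the main theorem, proves Theorem \ref{stab}.

\section{Elliptic problem associated with D.N.E.}\label{sec2}

We use only basic properties of $\W$ (see \cite{DHHR}). It is separable and reflexive, and it embeds in $W_0^{1,p_-}(\Omega)$. Boundedness and convergence in $\W$ can be tested with $\int_\Omega|\nabla v|^{p(x)}dx$. It is stable under $\max$, $\min$, truncation and composition with Lipschitz $C^1$ maps vanishing at the origin, with the usual formulas for the gradients.

By $(A_1)$, $A(x,\cdot)$ is strictly convex. Euler's identities $a\cdot\xi=A$ and $(\nabla_\xi a)\xi=(p-1)a$, combined with $(A_1)$, give
\begin{equation}\label{growth}
a(x,\xi)\cdot\xi=A(x,\xi)\geq c|\xi|^{p(x)},\qquad|a(x,\xi)|\leq C|\xi|^{p(x)-1}.
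\end{equation}
Put $L\eqdef\max_{\overline\Omega}f(\cdot,1)$. By $(f_0)$ and $(f_1)$,
\begin{equation}\label{fgrowth}
0\leq f(x,s)\leq C(1+s^{q-1})\ \mbox{ for }s\geq0,\qquad f(x,s)\leq Ls^{q-1}\ \mbox{ for }s\geq1.
\end{equation}
The primitive $F(x,s)\eqdef\int_0^{s^+}f(x,\sigma)\,d\sigma$ is nondecreasing and $C^1$ in $s\in\R$. The map $r\mapsto qF(x,r^{1/q})$ has derivative $f(x,s)/s^{q-1}$ at $r=s^q>0$, so it is concave on $[0,\infty)$. In particular, for $s>0$, $t\geq0$ and $\eps\in(0,1)$,
\begin{equation}\label{conc}
F(x,\eps s)\geq\eps^qF(x,s),\qquad q\big(F(x,t)-F(x,s)\big)\leq\frac{f(x,s)}{s^{q-1}}(t^q-s^q).
\end{equation}
We need Picone's inequality in the following algebraic form.

\begin{Lem}\label{picone}
For $x\in\Omega$, $\xi,\eta\in\R^N$ and $\tau\geq0$,
\begin{equation}\label{pic}
a(x,\xi)\cdot\big(q\tau^{q-1}\eta-(q-1)\tau^q\xi-\xi\big)\leq\frac q{p(x)}\big(A(x,\eta)-A(x,\xi)\big).
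\end{equation}
\end{Lem}

\begin{proof}
Omit $x$ and put $\sigma=\tau^{\frac{q-1}{p-1}}$. The convex function $A/p$ lies above its tangent plane at $\sigma\xi$. By homogeneity, this reads
$$\tau^{q-1}a(\xi)\cdot\eta\leq\frac1pA(\eta)+\frac{p-1}p\sigma^pA(\xi).$$
The arithmetic--geometric mean inequality for $\tau^q$ and $1$, with weights $q-1$ and $1-\frac qp$, gives
\begin{equation}\label{amgm}
q\,\frac{p-1}p\,\sigma^p\leq(q-1)\tau^q+1-\frac qp.
\end{equation}
Multiply the first inequality by $q$, insert \eqref{amgm} and use $A(\xi)=a(\xi)\cdot\xi$.
\end{proof}

\subsection{The energy}

Let $\X\eqdef\W\cap L^{2q}(\Omega)$ and $\X^+\eqdef\{v\in\X:v\geq0\}$. For $v\in\W$, set
$$\K(v)\eqdef\int_\Omega\frac{A(x,\nabla v)}{p(x)}\,dx,\qquad\E(v)\eqdef\K(v)-\int_\Omega F(x,v)\,dx.$$
Splitting $\Omega$ into $\{v>w\}$ and $\{v\leq w\}$ shows that
\begin{equation}\label{lattice}
\E(\min\{v,w\})+\E(\max\{v,w\})=\E(v)+\E(w).
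\end{equation}
Define $\Phi$ on $L^2(\Omega)$ by $\Phi(u)=q\,\E(v)$ if $u=v^q$ with $v\in\X^+$, and $\Phi(u)=\infty$ otherwise. For $v\in\X^+$ and $g\in L^2(\Omega)$, the relation $g\in\partial\Phi(v^q)$ thus means
\begin{equation}\label{sub}
\int_\Omega g\,(w^q-v^q)\,dx\leq q\big(\E(w)-\E(v)\big)\quad\mbox{for all }w\in\X^+.
\end{equation}

\begin{Lem}\label{energy}
The functional $\Phi$ is convex, lower semicontinuous and bounded below. If $u_n\to u$ in $L^2(\Omega)$ and $\sup_n\Phi(u_n)<\infty$, then $v_n=u_n^{1/q}$ and $v=u^{1/q}$ satisfy
\begin{equation}\label{wconv}
v_n\rightharpoonup v\ \mbox{ in }\W,\qquad\int_\Omega F(x,v_n)\,dx\to\int_\Omega F(x,v)\,dx.
\end{equation}
\end{Lem}

\begin{proof}
Since $q<p_-$, the bounds \eqref{growth}, \eqref{fgrowth} and the Poincar\'e inequality in $W_0^{1,p_-}(\Omega)$ give $\E\geq\frac12\K-C$. So $\Phi$ is bounded below, and $(v_n)$ is bounded in $\W$. Also $v_n\to v$ in $L^{2q}(\Omega)$, because $|v_n-v|^q\leq|u_n-u|$. This gives \eqref{wconv}. The functional $\K$ is convex and continuous on $\W$, hence weakly lower semicontinuous, and so $\Phi$ is lower semicontinuous.

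For convexity, take $v_1,v_2\in\X^+$ and $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2=1$. Let $z=(\lambda_1v_1^q+\lambda_2v_2^q)^{1/q}$. Apply the chain rule to $(\eps^q+\lambda_1v_1^q+\lambda_2v_2^q)^{1/q}-\eps$ and let $\eps\to0$. We find that $z\in\X^+$, that $\nabla z=0$ a.e.\ on $\{z=0\}$, and that on $\{z>0\}$, with $\tau_i=v_i/z$,
$$\nabla z=\sum_i\lambda_i\tau_i^{q-1}\nabla v_i,\qquad\sum_i\lambda_i\tau_i^q=1.$$
Write \eqref{pic} for $(\xi,\eta,\tau)=(\nabla z,\nabla v_i,\tau_i)$, multiply by $\lambda_i$ and add. The left-hand sides sum to zero, so
\begin{equation}\label{hidden}
A(x,\nabla z)\leq\lambda_1A(x,\nabla v_1)+\lambda_2A(x,\nabla v_2)\quad\mbox{a.e. in }\Omega.
\end{equation}
Together with the concavity of $r\mapsto F(x,r^{1/q})$, this shows that $\Phi$ is convex.
\end{proof}

\subsection{Subgradients and positive solutions}

Given $g\in L^2(\Omega)$, consider the Dirichlet problem for $-\nabla\cdot a(x,\nabla v)=gv^{q-1}+f(x,v)$ in the weak form
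\begin{equation}\label{ell}
\int_\Omega a(x,\nabla v)\cdot\nabla\phi\,dx=\int_\Omega\big(gv^{q-1}+f(x,v)\big)\phi\,dx\quad\mbox{for all }\phi\in\X.
\end{equation}
Part (b) of the next theorem is the key step of the paper.

\begin{thm}\label{key}
Let $v\in\X^+$ and $g\in L^2(\Omega)$.
\begin{itemize}
\item[(a)] If $g\in\partial\Phi(v^q)$, then \eqref{ell} holds.
\item[(b)] If $g\in\partial\Phi(v^q)$ and $g\geq0$ a.e.\ on $\{v=0\}$, then $v>0$ a.e.\ in $\Omega$.
\item[(c)] If \eqref{ell} holds and $v>0$ a.e.\ in $\Omega$, then $g\in\partial\Phi(v^q)$.
\end{itemize}
\end{thm}

\begin{proof}
(a) By \eqref{sub}, $v$ minimizes $w\mapsto\E(w)-\frac1q\int_\Omega g(w^+)^q\,dx$ on $\X^+$. Replacing $w$ by $w^+$ does not increase this functional, so $v$ minimizes it on all of $\X$. The functional is G\^ateaux differentiable on $\X$ by \eqref{growth}, \eqref{fgrowth} and H\"older's inequality, since $q>1$ and $\frac12+\frac{q-1}{2q}+\frac1{2q}=1$. Its derivative vanishes at $v$, which is \eqref{ell}.

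\smallskip
(b) Let $Z=\{v=0\}$, $\eps\in(0,1)$ and $w=\max\{v,\eps\delta\}\in\X^+$. Then
$$\K(w)-\K(v)\leq\K(\eps\delta)\leq\eps^{p_-}\K(\delta).$$
The difference $F(x,w)-F(x,v)$ is nonnegative in $\Omega$, and on $Z$ it is at least $\eps^qF(x,\delta)$ by \eqref{conc}. Dividing \eqref{sub} by $\eps^q$, we obtain
$$\int_\Omega g\,\big(\delta^q-\eps^{-q}v^q\big)^+dx+q\int_ZF(x,\delta)\,dx\leq q\,\eps^{p_--q}\K(\delta).$$
As $\eps\to0$, dominated convergence gives
$$\int_Z\big(g\,\delta^q+qF(x,\delta)\big)\,dx\leq0.$$
By $(f_0)$ and the hypothesis on $g$, the integrand is positive a.e.\ on $Z$. Hence $|Z|=0$.

\smallskip
(c) By truncation, it suffices to prove \eqref{sub} for bounded $w\in\X^+$. For $\eps>0$, the function $\phi=w^q(v+\eps)^{1-q}-v$ belongs to $\X$ and, with $\tau=w/(v+\eps)$,
$$\nabla\phi=q\tau^{q-1}\nabla w-(q-1)\tau^q\nabla v-\nabla v.$$
So \eqref{ell} and Lemma \ref{picone} give
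$$\int_\Omega\big(gv^{q-1}+f(x,v)\big)\Big(\frac{w^q}{(v+\eps)^{q-1}}-v\Big)dx\leq q\big(\K(w)-\K(v)\big).$$
Let $\eps\to0$, using dominated convergence for the term with $g$ and monotone convergence for the term with $f$. Since $v>0$ a.e., we get
$$\int_\Omega g\,(w^q-v^q)\,dx+\int_\Omega\frac{f(x,v)}{v^{q-1}}(w^q-v^q)\,dx\leq q\big(\K(w)-\K(v)\big).$$
Now \eqref{sub} follows from the second inequality in \eqref{conc}.
\end{proof}

\section{Parabolic problem associated with D.N.E.}\label{sec3}

We prove Theorem \ref{main} in the order existence, uniqueness, regularity. Recall that if $z\in H^1(0,T;L^2(\Omega))$, then $\|z^+\|^2_{L^2}$ is absolutely continuous in time, with derivative $2\int_\Omega z^+\partial_tz\,dx$.

\subsection{Existence of a weak solution}\label{sec31}

\noindent\textbf{Step 1:} The flow.\\
By Lemma \ref{energy}, Theorem \ref{flow} applies with $H=L^2(\Omega)$ and $u_0=v_0^q$. Let $u$ be the function it provides, and set
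$$v=u^{1/q},\qquad g=h-\partial_tu.$$
Then $v(0)=v_0$, $\partial_t(v^q)\in L^2(Q_T)$, and $g(t)\in\partial\Phi(v^q(t))$ for a.e.\ $t$. As $\Phi(u(t))$ is bounded, \eqref{wconv} shows that $v:[0,T]\to\W$ is weakly continuous. In particular $v\in L^\infty(0,T;\W)$.

\medskip
\noindent\textbf{Step 2:} $v$ is positive.\\
For a.e.\ $x$, the function $u(\cdot,x)$ belongs to $H^1(0,T)$. Hence $\partial_tu=0$ a.e.\ on $\{u=0\}$. By Fubini's theorem, for a.e.\ $t$ we have $g(t)=h(t)\geq0$ a.e.\ on $\{v(t)=0\}$. Theorem \ref{key}(b) gives $v>0$ a.e.\ in $Q_T$.

\medskip
\noindent\textbf{Step 3:} $v$ is bounded.\\
Let $k(t)=1+\|v_0\|_{L^\infty}^q+(\|h\|_{L^\infty}+L)t$, and take $w=\min\{v,k^{1/q}\}$ in \eqref{sub} at a.e.\ time $t$. We have $v^q-w^q=(u-k)^+$ and $\K(w)\leq\K(v)$. Since $k\geq1$, \eqref{fgrowth} gives $q(F(x,v)-F(x,w))\leq L(u-k)^+$. Therefore $\int_\Omega(-g-L)(u-k)^+dx\leq0$. As $\partial_t(u-k)\leq-g-L$, it follows that
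$$\frac{d}{dt}\|(u-k)^+\|_{L^2}^2\leq0.$$
This norm vanishes at $t=0$, so $u\leq k$ in $Q_T$.

\medskip
\noindent\textbf{Step 4:} $v$ satisfies \eqref{weak}.\\
By Theorem \ref{key}(a), the pair $v(t)$, $g(t)$ satisfies \eqref{ell} for a.e.\ $t$. Since $v$ is bounded, $gv^{q-1}+f(x,v)\in L^2(\Omega)$ at such times. Truncating the test function then extends \eqref{ell} to $\W\cap L^2(\Omega)$. Given $\phi\in L^2(Q_T)\cap L^1(0,T;\W)$, we test with $\phi(t)$ and integrate in time to get \eqref{weak}. So $v$ is a weak solution.\qed

\subsection{Uniqueness and comparison}

\noindent\textbf{Proof of Theorem \ref{uniqueness}.}
In \eqref{weak}, take $\phi$ independent of time, in a countable dense subset of $\X$, and differentiate in $t$. For a.e.\ $t$ we find that $v(t)$ satisfies \eqref{ell} with $g=h-\partial_t(v^q)$. By Theorem \ref{key}(c), $g\in\partial\Phi(v^q)$ for a.e.\ $t$. In the same way $\tilde g=\tilde h-\partial_t(w^q)\in\partial\Phi(w^q)$.

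Write \eqref{sub} for $v$ with the competitor $\min\{v,w\}$, and for $w$ with the competitor $\max\{v,w\}$. By \eqref{lattice}, the sum of the two inequalities is
\begin{equation}\label{Tmon}
\int_\Omega(\tilde g-g)(v^q-w^q)^+\,dx\leq0.
\end{equation}
Thus $y=\|(v^q-w^q)^+\|_{L^2}$ satisfies $\frac12(y^2)'\leq\|(h-\tilde h)^+\|_{L^2}\,y$. Hence the derivative of $\sqrt{y^2+\eps}$ is at most $\|(h-\tilde h)^+\|_{L^2}$. Integrating and letting $\eps\to0$ gives \eqref{contr}.

Adding \eqref{Tmon} to its counterpart with $v$ and $w$ exchanged gives $\int_\Omega(\tilde g-g)(v^q-w^q)\,dx\leq0$. The estimate without positive parts follows in the same way.\qed

\subsection{Regularity of the weak solution}

\noindent\textbf{Proof of Theorem \ref{main}(ii).}
By uniqueness, $v$ is the function constructed in Subsection \ref{sec31}, so $t\mapsto\E(v(t))$ is continuous. Let $t_n\to t$ in $[0,T]$. By \eqref{wconv},
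$$v(t_n)\rightharpoonup v(t)\ \mbox{ in }\W,\qquad\K(v(t_n))\to\K(v(t)).$$
Strict convexity now gives strong convergence, by a classical argument (compare \cite{Vis}). Put $\xi_n=\nabla v(t_n)$, $\xi=\nabla v(t)$ and
$$D_n=\frac{A(x,\xi_n)-A(x,\xi)}{p(x)}-a(x,\xi)\cdot(\xi_n-\xi)\geq0.$$
The two limits above give $D_n\to0$ in $L^1(\Omega)$. Along a subsequence, $D_n\to0$ a.e., and $(D_n)$ has an integrable majorant. For fixed $x$, $D_n$ is the value at $\xi_n(x)$ of a fixed nonnegative convex function that vanishes only at $\xi(x)$. So $\xi_n\to\xi$ a.e. By \eqref{growth} and Young's inequality,
$$|\xi_n-\xi|^{p(x)}\leq C\big(D_n+|\xi|^{p(x)}\big),$$
and dominated convergence gives $v(t_n)\to v(t)$ in $\W$ along the subsequence. As the sequence $(t_n)$ was arbitrary, $v\in C([0,T];\W)$. This completes the proof of Theorem \ref{main}.\qed

\begin{remark}
In fact $v(t)>0$ a.e.\ in $\Omega$ for every $t\in(0,T]$. Let $z$ be the weak solution with zero initial datum and zero potential. By \eqref{contr}, $v\geq z$ and $z(\cdot+s)\geq z$ for $s>0$. So $z$ is nondecreasing in time. Being positive at almost every time, it is positive at every $t>0$. This example also shows that uniqueness in Theorem \ref{main} needs the positivity in Definition \ref{defw}, since the zero function satisfies \eqref{weak} with the same data as $z$.
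\end{remark}

\section{Stabilization}\label{sec4}

\subsection{The stationary problem}

For $0\leq b\in L^\infty(\Omega)$ and $0\leq w\in\W$, put $\J_b(w)\eqdef\E(w)-\frac1q\int_\Omega b\,w^q\,dx$. A stationary solution with potential $b$ is a solution of \eqref{ell} with $g=b$.

\begin{Lem}\label{bounded}
Let $0\leq\psi\in\W\cap L^\infty(\Omega)$. Then $\J_b$ attains its minimum on $\{w\in\W:w\geq\psi\}$, and every minimizer is bounded.
\end{Lem}

\begin{proof}
Write $s=p_-$. Since $q<s$ and $\W$ embeds compactly in $L^s(\Omega)$, the functional $\J_b$ is coercive and weakly lower semicontinuous. So it has a minimizer.

We bound any minimizer $w$ by De Giorgi's iteration. For $k\geq1+\|\psi\|_{L^\infty}$, comparison with $\min\{w,k\}$ gives
$$\int_{\{w>k\}}|\nabla w|^s\,dx\leq\int_{\{w>k\}}\big(1+|\nabla w|^{p(x)}\big)dx\leq C\int_{\{w>k\}}w^s\,dx.$$
By the Sobolev and H\"older inequalities, it follows that
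$$\int_\Omega((w-k)^+)^s\,dx\leq C|\{w>k\}|^{\frac sN}\int_{\{w>k\}}|\nabla w|^s\,dx\leq C\Big(\int_{\{w>k\}}w^s\,dx\Big)^{1+\frac sN}.$$
Let $k_n=(2-2^{-n})k$ and $y_n=\int_\Omega((w-k_n)^+)^s\,dx$. On $\{w>k_{n+1}\}$ we have $w\leq2^{n+3}(w-k_n)$. Hence $y_{n+1}\leq C(2^{ns}y_n)^{1+s/N}$, with $C$ independent of $k$ and $n$. For large $k$, $y_0$ is small enough to force $y_n\to0$, and then $w\leq2k$.
\end{proof}

\begin{thm}\label{stat}
The functional $\J_b$ has a unique minimizer on $\{w\in\W:w\geq0\}$. It is the only positive bounded stationary solution with potential $b$.
\end{thm}

\begin{proof}
A minimizer $w$ exists and is bounded by Lemma \ref{bounded}, so $b\in\partial\Phi(w^q)$. By Theorem \ref{key}(a) and (b), $w$ is a positive stationary solution. Conversely, by Theorem \ref{key}(c), a positive bounded solution minimizes $\J_b$ on $\X^+$. As $w\in\X^+$, it is a minimizer too.

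Two minimizers $v_1,v_2$ must give equality a.e.\ in \eqref{hidden}, and hence in both instances of \eqref{pic} used there. Where $v_1\neq v_2$ we have $\tau_i\neq1$, so \eqref{amgm} is strict. Equality in \eqref{pic} then forces $\nabla z=0$, and next $\nabla v_1=\nabla v_2=0$. Where $v_1=v_2$, the gradients also agree a.e. Thus $\nabla(v_1-v_2)=0$, and $v_1=v_2$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

By Theorem \ref{main}, $v$ is defined for all $t\geq0$. Write $u=v^q$.

\medskip
\noindent\textbf{Step 1:} A bound uniform in time.\\
Let $\Lambda=\|h\|_{L^\infty}$, and let $\overline w\in L^\infty(\Omega)$ minimize $\J_\Lambda$ on $\{w\geq v_0\}$. Then $\J_\Lambda(\max\{v,\overline w\})\geq\J_\Lambda(\overline w)$. The identity \eqref{lattice} also holds for $\J_\Lambda$, so $\J_\Lambda(\min\{v,\overline w\})\leq\J_\Lambda(v)$. With the competitor $\min\{v,\overline w\}$, \eqref{sub} now gives
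$$\int_\Omega(u-\overline w^q)^+\partial_tu\,dx\leq\int_\Omega(h-\Lambda)(u-\overline w^q)^+dx\leq0.$$
Hence $v(t)\leq\overline w$ for all $t\geq0$.

\medskip
\noindent\textbf{Step 2:} Convergence.\\
The hypotheses imply $h_\infty\geq0$. Let $v_\infty$ be the minimizer of $\J=\J_{h_\infty}$ given by Theorem \ref{stat}. Put $y=\|u-v_\infty^q\|_{L^2}$ and $\omega=\|h-h_\infty\|_{L^2}$. Taking $w=v_\infty$ in \eqref{sub}, we get
\begin{equation}\label{evi}
\tfrac12(y^2)'+q\big(\J(v)-\J(v_\infty)\big)\leq\omega\,y.
\end{equation}
Since $y$ is bounded and $\omega$ is integrable, the nonnegative function $\J(v)-\J(v_\infty)$ is integrable on $(0,\infty)$. So $(v(t_n))$ is a minimizing sequence for some $t_n\to\infty$. By compactness and uniqueness of the minimizer, $v(t_n)\to v_\infty$ in $L^{p_-}(\Omega)$. With Step 1, this gives $y(t_n)\to0$.

By \eqref{evi}, $y(t)\leq y(t_n)+\int_{t_n}^\infty\omega\,ds$ for $t\geq t_n$, and so $y(t)\to0$. The uniform bound of Step 1 extends the convergence to every $L^r(\Omega)$ with $r<\infty$.\qed

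\appendix
\section{Convex gradient flows}\label{apA}

We prove Theorem \ref{flow}. The arguments are standard (see \cite{Brezis}, and \cite{NSV} for the implicit Euler scheme). We may assume $\Phi\geq0$. In this appendix, $L^2$ stands for $L^2(0,T;H)$.

\medskip
\noindent\textbf{Step 1:} Existence.\\
Let $\tau=T/m$ with $m\in\mathbb N$, and let $h_n$ be the mean of $h$ on $I_n=((n-1)\tau,n\tau]$. Let $u_n$ minimize the convex, coercive, lower semicontinuous function
$$z\mapsto\frac1{2\tau}\|z-u_{n-1}\|^2-(h_n,z)+\Phi(z).$$
With $d_n=(u_n-u_{n-1})/\tau$, minimality gives $h_n-d_n\in\partial\Phi(u_n)$. Hence
\begin{equation}\label{disc}
\Phi(u_n)-\Phi(u_{n-1})\leq\tau(h_n-d_n,d_n)\leq\frac\tau2\big(\|h_n\|^2-\|d_n\|^2\big).
\end{equation}
Let $u_\tau$ be the piecewise affine interpolant of $(u_n)$. Let $\bar u_\tau$ and $h_\tau$ equal $u_n$ and $h_n$ on $I_n$. Then $g_\tau=h_\tau-u_\tau'\in\partial\Phi(\bar u_\tau)$ a.e., and $h_\tau\to h$ in $L^2$. Summing \eqref{disc} bounds $u_\tau'$, and hence $g_\tau$, in $L^2$. In particular $u_\tau-\bar u_\tau$ is $O(\tau)$ in $L^2$ and $O(\sqrt\tau)$ uniformly.

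For two steps $\tau,\sigma$, the subgradient inequalities give $(g_\tau-g_\sigma,\bar u_\tau-\bar u_\sigma)\geq0$. So
\begin{align*}
\tfrac12\|u_\tau(t)-u_\sigma(t)\|^2&=\int_0^t\big(h_\tau-h_\sigma-(g_\tau-g_\sigma),u_\tau-u_\sigma\big)\,ds\\
&\leq C\big(\|h_\tau-h_\sigma\|_{L^2}+\tau+\sigma\big).
\end{align*}
Thus $u_\tau$ and $\bar u_\tau$ converge uniformly to some $u\in H^1(0,T;H)$ with $u(0)=u_0$, and $g_\tau\rightharpoonup g=h-u'$ in $L^2$. By Fatou's lemma, for every interval $I\subset[0,T]$ and every $z\in H$,
$$\int_I\big(\Phi(u)+(g,z-u)\big)\,dt\leq|I|\,\Phi(z).$$
The choice $z=u_0$ shows that $e=\Phi\circ u$ is integrable. Shrinking $I$ to a common Lebesgue point of $e$, $g$ and $(g,u)$ gives \eqref{incl}.

\medskip
\noindent\textbf{Step 2:} Continuity of $e$.\\
For $\eta>0$ and a.e.\ $t\in(0,T-\eta)$, \eqref{incl} gives
$$\big(g(t),u(t+\eta)-u(t)\big)\leq e(t+\eta)-e(t)\leq\big(g(t+\eta),u(t+\eta)-u(t)\big).$$
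After division by $\eta$, both outer terms tend to $(g,u')\in L^1(0,T)$ in $L^1_{\rm loc}(0,T)$. So $e'=(g,u')$ in the sense of distributions, and $e$ agrees a.e.\ with some $\tilde e\in C([0,T])$. By lower semicontinuity, $e\leq\tilde e$ everywhere.

For the reverse inequality, fix $t\in[0,T]$ and an interval $I\subset[0,T]$ containing $t$. For a.e.\ $s\in I$, \eqref{incl} gives $\tilde e(s)\leq e(t)+\|g(s)\|\,\|u(s)-u(t)\|$. Averaging and using the Cauchy--Schwarz inequality, we get
$$\frac1{|I|}\int_I\tilde e\,ds\leq e(t)+\|g\|_{L^2(I;H)}\|u'\|_{L^2(I;H)}.$$
Letting $|I|\to0$ gives $\tilde e(t)\leq e(t)$. So $e=\tilde e$ on $[0,T]$.\qed

\end{document}
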